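\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Cycle covers, fixed points and the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNew showed that deleting a vertex of degree $d$ from a graph with a loop at every vertex divides the number of vertex-disjoint directed cycle covers by at most $1+(d^2-d)/2$. We improve this bound for every $d\geq 3$, lowering the leading constant from $1/2$ to $\sqrt2/4$. For bipartite graphs we prove the bound $1+\lfloor d^2/4\rfloor$. This is optimal up to $O(1/d)$, and it fails for general graphs. Combined with McNew's computations, the general bound shows that for large $n$ fewer than $2.632^n$ permutations $\pi$ of $[1,n]$ have $j\mid\pi(j)$ or $\pi(j)\mid j$ for all $j$. The previous bound was $2.694^n$.
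\end{abstract}
\maketitle

\section{Introduction}

Pomerance \cite{pom1} proposed counting the permutations $\pi$ of $[1,n]$ in which each pair $j,\pi(j)$ obeys a given arithmetic condition. When the condition is coprimality, Sah and Sawhney \cite{SS} determined the count up to a factor $e^{o(n)}$. A much smaller family is the set $S_{\rm div}(n)$ of permutations in which one of $j$ and $\pi(j)$ always divides the other. Pomerance \cite{pom2} proved that its size lies between two exponential functions of $n$. McNew \cite{mcnew} then showed that $c_d=\lim_{n\to\infty}(\#S_{\rm div}(n))^{1/n}$ exists, with
\[2.06912<c_d<2.69390.\]

Both the existence of the limit and the upper bound rest on a theorem about arbitrary graphs \cite[Theorem 2.1]{mcnew}, proved using an argument of Petrov. It says that adding a vertex of degree $d$ multiplies the number of cycle covers by at most $1+(d^2-d)/2$. McNew observed that complete bipartite graphs give $d^2/4+O(d)$, and he asked for the best leading constant \cite[Question 8.1]{mcnew}. We know of no later improvement of either the graph bound or the bounds on $c_d$.

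Here we reduce the constant $\frac12$ to $\frac{\sqrt2}{4}=0.3535\ldots$ for all graphs, and we show that for bipartite graphs the best constant is $\frac14$. We have not been able to decide whether $\frac14$ is also the answer in general. As a consequence of the first result, the range for the growth constant narrows to
\[2.06912<c_d<2.632.\]

Petrov's inequality concerns two neighbors of the new vertex. It yields the constant $\frac12$ only when, in a random cycle cover, knowing whether one of them is a fixed point determines whether the other is. We apply the inequality after revealing which of some further neighbors are fixed, and this removes such correlations on average. Decorrelating variables by revealing random coordinates is the idea of the pinning lemma of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}; see also \cite{BRS}. In our setting it takes the form of a telescoping sum with an exponentially small error.

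\section{Notation and statement of results}

Graphs are finite and undirected. They may have loops but have no multiple edges, and a loop contributes one to the degree. A \emph{cover} of $G$, short for vertex-disjoint directed cycle cover, is a permutation of the vertices that sends each vertex to a neighbor. Thus transpositions along edges are allowed, and a vertex may be fixed if it has a loop. As in \cite{mcnew}, we write $C(G)$ for the number of covers and put
\[R(G,v)=\frac{C(G)}{C(G-v)}.\]
If $\mathcal D_{[a,n]}$ is the divisor graph on the integers of $[a,n]$, with a loop at each vertex, then $\#S_{\rm div}(n)=C(\mathcal D_{[1,n]})$.

McNew's bound for a vertex of degree $d$ is $R(G,v)\leq L(d)$, where $L(d)=1+(d^2-d)/2$. Our main result replaces it by the following.

\begin{theorem}\label{thm:general}
Let $G$ be a graph with a loop at every vertex, and let $v$ be a vertex of degree $d\geq3$. Then
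\[R(G,v)\leq U(d)\coloneqq\frac{d+1}{2}+\frac{d-1}{2}\sqrt{1+\frac{(d-2)^2}{2-2^{3-d}}}.\]
In particular, $R(G,v)\leq\frac{\sqrt2}{4}d^2$ for $d\geq4$.
\end{theorem}

We call a graph bipartite if it is bipartite once its loops are ignored. For these graphs we can find the best bound almost exactly.

\begin{theorem}\label{thm:bip}
Let $G$ be a graph with a loop at every vertex, and let $v$ be a vertex of degree $d$.
\begin{enumerate}
\item If $G-v$ is bipartite, then $R(G,v)\leq\lfloor (d+1)^2/4\rfloor$.
\item If $G$ is bipartite, then $R(G,v)\leq1+\lfloor d^2/4\rfloor$. Complete bipartite graphs attain this bound up to $O(1/d)$.
\end{enumerate}
\end{theorem}

The application to $c_d$ uses two numerical values computed in \cite{mcnew}, which we state in Section \ref{sec:numerics}. It needs no new machine computation.

\begin{theorem}\label{thm:cd}
We have $c_d<2.632$.
\end{theorem}

\section{Improved upper bounds}\label{sec:upbds}

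We begin by measuring what Theorem \ref{thm:general} saves. For $d\geq3$ put $\delta(d)=\log(L(d)/U(d))$.

\begin{prop}\label{prop:compare}
We have $\delta(3)>0.158$, $\delta(4)>0.264$, $\delta(5)>0.323$, and $\delta(d)\geq\log\sqrt2$ for all $d\geq6$.
\end{prop}

\begin{proof}
The cases $d\leq6$ follow from the values
\[
\begin{array}{c|cccc}
d&3&4&5&6\\ \hline
L(d)&4&7&11&16\\
U(d)&3.4142\ldots&5.3722\ldots&7.9569\ldots&11.2190\ldots
\end{array}
\]
Let $d\geq7$ and $k=d-2$. Since $k^2\leq2^k-1$, the quantity under the square root in $U(d)$ is
\[1+\frac{k^2}{2}\left(1+\frac1{2^k-1}\right)\leq\frac{k^2+3}{2}\leq\frac{(k+0.3)^2}{2}.\]
Hence $L(d)-\sqrt2\,U(d)\geq1+0.85(d-1)-(d+1)/\sqrt2>0$.
\end{proof}

The proposition and the table also give $U(d)\leq\frac{\sqrt2}{4}d^2$ for $d\geq4$, which is the last assertion of Theorem \ref{thm:general}.

The link with $c_d$ is the following formula from \cite[Section 5]{mcnew}. Writing $P^+(a)$ for the largest prime factor of $a$, with $P^+(1)=1$, it reads
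\begin{equation}\label{eq:series}
\log c_d=\sum_{i\geq1}\ \sum_{P^+(a)\leq i}\ \sum_{ia\leq t<(i+1)a}w(i,t)\log R(\mathcal D_{[a,t]},a),
\end{equation}
where
\[w(i,t)=\frac1{t(t+1)}\prod_{p\leq i}\frac{p-1}{p}.\]
In each term the vertex $a$ has degree $i$, and the weights of the terms with a given $i$ add up to $1/(i(i+1))$.

Bounding every ratio by $L(i)$ gives $\log c_d<1.19806$, that is, $c_d<3.31369$ \cite[Section 3]{mcnew}. Using $U(i)$ for $i\geq3$ gives instead
\[\log c_d<1.19806-\frac{0.158}{12}-\frac{0.264}{20}-\frac{0.323}{30}-\frac{\log\sqrt2}{6}<1.1033.\]
So $c_d<3.02$ follows without evaluating any of the ratios. We bring in the known exact values in Section \ref{sec:numerics}.

\section{Graph Theory}\label{sec:graph}

We now prove Theorem \ref{thm:general}. Let $H=G-v$, let $W$ be the set of neighbors of $v$ in $H$, and put $m=|W|=d-1$. Choose a cover of $H$ uniformly at random. For $x\in W$, let $s_x=1$ if $x$ is fixed and $s_x=-1$ otherwise.

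For distinct vertices $x,y$ of a graph $H'$, an \emph{$(x,y)$-cover} of $H'$ is a bijection from $V(H')\setminus\{x\}$ to $V(H')\setminus\{y\}$ that sends each vertex to a neighbor. Let $N_{xy}(H')$ be the number of these. Taking inverses shows that $N_{xy}(H')=N_{yx}(H')$. Put
\[g_{xy}=\frac{N_{xy}(H)}{C(H)}.\]

The covers of $G$ that fix $v$ correspond to the covers of $H$. Those that transpose $v$ and $x$ correspond to the covers of $H$ that fix $x$. Those that contain $x\to v\to y$ with $x\neq y$ correspond to the $(x,y)$-covers of $H$. Therefore
\begin{equation}\label{eq:expand}
R(G,v)=1+\sum_{x\in W}\PP(s_x=1)+\sum_{\substack{x,y\in W\\x\neq y}}g_{xy},
\end{equation}
where the last sum is over ordered pairs.

For $T\subseteq W$ write $s_T=(s_z)_{z\in T}$, and define
\[\beta(x,T)=1-\E\bigl[\E(s_x\mid s_T)^2\bigr]\geq0.\]
This is the expected variance of $s_x$ that remains once $s_T$ is known. Lemma \ref{lem:variance} below shows that
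\begin{equation}\label{eq:variance}
8g_{xy}^2\leq\beta(x,T)+\beta(y,T)-\beta(x,T\cup\{y\})
\end{equation}
for all distinct $x,y\in W$ and all $T\subseteq W\setminus\{x,y\}$. The left side does not depend on $T$, so we are free to average over $T$.

For $0\leq k\leq m-1$, let $\beta_k$ be the mean of $\beta(x,T)$ over all $x\in W$ and all $k$-element sets $T\subseteq W\setminus\{x\}$. Let $g$ be the mean of $g_{xy}$ over ordered pairs of distinct elements of $W$. Fix $k\leq m-2$ and choose a triple $(x,y,T)$ as in \eqref{eq:variance} uniformly at random, subject to $|T|=k$. Each of $(x,T)$, $(y,T)$ and $(x,T\cup\{y\})$ is then uniform among the pairs of its size. By \eqref{eq:variance} and the Cauchy--Schwarz inequality,
\[8g^2\leq2\beta_k-\beta_{k+1}\qquad(0\leq k\leq m-2).\]
Multiply by $2^{-k-1}$ and sum over $k$. The right side telescopes, leaving
\[8g^2(1-2^{1-m})\leq\beta_0-2^{1-m}\beta_{m-1}\leq\beta_0.\]

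Let $\bar s$ be the mean of $\E s_x$ over $x\in W$. By convexity,
\[\beta_0=1-\frac1m\sum_{x\in W}(\E s_x)^2\leq1-\bar s^2.\]
Substituting in \eqref{eq:expand} and applying Cauchy--Schwarz once more, we obtain
\begin{align*}
R(G,v)&=1+\frac m2(1+\bar s)+m(m-1)g\\
&\leq1+\frac m2+\frac m2\left(\bar s+\frac{m-1}{\sqrt{2-2^{2-m}}}\sqrt{1-\bar s^2}\right)\\
&\leq1+\frac m2+\frac m2\sqrt{1+\frac{(m-1)^2}{2-2^{2-m}}}=U(d).
\end{align*}

To finish we must prove \eqref{eq:variance}. The starting point is Petrov's inequality, from the proof of \cite[Lemma 4.1]{mcnew}. We need it for graphs in which some loops are missing, so we include the proof, phrased in terms of matchings.

\begin{lemma}\label{lem:switch}
Let $x,y$ be distinct vertices with loops in a graph $H'$, whose other vertices need not have loops. Let $C_{++}$, $C_{+-}$, $C_{-+}$ and $C_{--}$ count the covers of $H'$ that fix, respectively, both of $x$ and $y$, only $x$, only $y$, and neither. Then
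\[N_{xy}(H')^2\leq C_{++}C_{--}+C_{+-}C_{-+}.\]
\end{lemma}

\begin{proof}
Form a bipartite graph $K$ with two vertices $u,u'$ for each vertex $u$ of $H'$. Join $u$ to $z'$ whenever $u$ and $z$ are adjacent in $H'$, including the case of a loop, but omit the two edges $xx'$ and $yy'$. Let $M(S)$ be the number of perfect matchings of $K-S$. Then
\begin{gather*}
C_{--}=M(\emptyset),\qquad C_{++}=M(\{x,x',y,y'\}),\\
C_{+-}=M(\{x,x'\}),\qquad C_{-+}=M(\{y,y'\}),
\end{gather*}
and $N_{xy}(H')^2=M(\{x,y'\})\,M(\{y,x'\})$.

Superimpose a blue perfect matching of $K-\{x,y'\}$ and a red perfect matching of $K-\{y,x'\}$. The vertices $x,y'$ meet only a red edge, the vertices $y,x'$ meet only a blue edge, and every other vertex meets one edge of each color. So the component of $x$ is an alternating path starting at $x$. It enters primed vertices along red edges and unprimed vertices along blue edges, and hence it ends at $y'$ or at $y$.

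Exchange the colors on this path. If it ends at $y'$, the new blue matching covers all of $K$ and the new red one misses exactly $x,x',y,y'$. If it ends at $y$, the new blue matching misses exactly $y,y'$ and the new red one misses exactly $x,x'$. The new pair is therefore counted by $C_{--}C_{++}$ or by $C_{-+}C_{+-}$. Exchanging colors on the component of $x$ again restores the original pair, so this map is injective.
\end{proof}

\begin{lemma}\label{lem:variance}
Inequality \eqref{eq:variance} holds for all distinct $x,y\in W$ and all $T\subseteq W\setminus\{x,y\}$.
\end{lemma}

\begin{proof}
For $F\subseteq T$, let $H_F$ be obtained from $H$ by deleting the vertices in $F$ and the loops at the vertices in $T\setminus F$. The covers of $H_F$ correspond to the covers of $H$ whose set of fixed points in $T$ is $F$. The same holds for $(x,y)$-covers, so
\[N_{xy}(H)=\sum_{F\subseteq T}N_{xy}(H_F).\]
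Apply Lemma \ref{lem:switch} to each $H_F$. It shows in particular that $N_{xy}(H_F)=0$ whenever $C(H_F)=0$. After dividing by $C(H)$ we get
\begin{equation}\label{eq:conditional}
g_{xy}\leq\E\sqrt{p_{++}p_{--}+p_{+-}p_{-+}},
\end{equation}
where $p_{\sigma\tau}=\PP(s_x=\sigma,\ s_y=\tau\mid s_T)$.

Put $A=\E(s_x\mid s_T)$, $B=\E(s_y\mid s_T)$ and $Q=\E(s_xs_y\mid s_T)$. Then $4p_{\sigma\tau}=1+\sigma A+\tau B+\sigma\tau Q$, and so
\begin{align*}
16p_{++}p_{--}&=(1+Q)^2-(A+B)^2,\\
16p_{+-}p_{-+}&=(1-Q)^2-(A-B)^2.
\end{align*}
Adding these and applying Cauchy--Schwarz to \eqref{eq:conditional} gives
\[8g_{xy}^2\leq\E\bigl[1+Q^2-A^2-B^2\bigr]=\beta(x,T)+\beta(y,T)-\bigl(1-\E[Q^2]\bigr).\]
Finally, let $A'=\E(s_x\mid s_{T\cup\{y\}})$. Then $Q=\E(s_yA'\mid s_T)$. Since $s_y^2=1$, Jensen's inequality gives
\[\E[Q^2]\leq\E[(A')^2]=1-\beta(x,T\cup\{y\}),\]
and \eqref{eq:variance} follows.
\end{proof}

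\section{Bipartite graphs}

Next we prove Theorem \ref{thm:bip}, keeping the notation of Section \ref{sec:graph}. Suppose that $H$ is bipartite with sides $X$ and $Y$. For $F\subseteq V(H)$, let $\psi(F)$ be the number of perfect matchings of $H-F$, with loops excluded.

A cover with fixed set $F$ consists of a bijection from $X\setminus F$ to $Y\setminus F$ and a bijection in the other direction, both along edges. So there are $\psi(F)^2$ such covers. Splitting an $(x,y)$-cover in the same way gives
\[
N_{xy}(H)=\begin{cases}
\sum_F\psi(F\cup\{x\})\,\psi(F\cup\{y\})&\text{if $x,y$ are on the same side,}\\[2pt]
\sum_F\psi(F)\,\psi(F\cup\{x,y\})&\text{otherwise,}
\end{cases}
\]
where $F$ ranges over the subsets of $V(H)\setminus\{x,y\}$. Set $\tilde s_x=s_x$ for $x\in X\cap W$ and $\tilde s_x=-s_x$ for $x\in Y\cap W$. In both cases the AM--GM inequality yields
\[g_{xy}\leq\tfrac12\PP(\tilde s_x\neq\tilde s_y).\]
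Let $J$ be the number of $x\in W$ with $\tilde s_x=1$. There are $2J(m-J)$ ordered pairs with $\tilde s_x\neq\tilde s_y$, so
\[\sum_{x\neq y}g_{xy}\leq\E[J(m-J)].\]
Now \eqref{eq:expand} gives $R(G,v)\leq1+m+\lfloor m^2/4\rfloor=\lfloor(d+1)^2/4\rfloor$, which is part (1).

If $G$ is bipartite, we may assume that $W\subseteq X$. Then $J$ is the number of fixed points in $W$, and \eqref{eq:expand} gives
\[R(G,v)\leq1+\E[J+J(m-J)]=1+\E[J(d-J)]\leq1+\lfloor d^2/4\rfloor.\]

For sharpness we evaluate McNew's example more precisely. If $m=\ell+r$ with $r\geq0$, then sorting the covers of $K_{m,\ell}$ by the number $k$ of fixed points on the side of size $\ell$ gives
\begin{equation}\label{eq:complete}
C(K_{m,\ell})=\frac{m!\,\ell!}{r!}\,S_\ell(r),\qquad S_\ell(r)=\sum_{k=0}^{\ell}\frac{r!}{k!\,(r+k)!}.
\end{equation}
Take $r=\lfloor d/2\rfloor$ and $\ell+1=\lceil d/2\rceil$, and let $v$ lie on the side of size $\ell+1$ in $K_{m,\ell+1}$. As $d\to\infty$ we have $S_\ell(r)=1+O(1/r)$, and termwise subtraction gives
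\[S_{\ell+1}(r-1)-S_\ell(r)=\frac1{r(r+1)}+O(r^{-3}).\]
Therefore
\[R(K_{m,\ell+1},v)=r(\ell+1)\frac{S_{\ell+1}(r-1)}{S_\ell(r)}=\left\lfloor\frac{d^2}4\right\rfloor+1+O\left(\frac1d\right),\]
which completes the proof of Theorem \ref{thm:bip}.

\section{Numerical Upper Bounds}\label{sec:numerics}

McNew evaluated exactly the terms of \eqref{eq:series} for which $ia<50000$ and the component of $a$ in $\mathcal D_{[a,t]}$ has at most $50$ vertices. Let $\Sigma$ be the sum of these terms. Let $\mu_i\leq1/(i(i+1))$ be the total weight of the remaining terms with a given $i$, and put
\[\Theta=\sum_{i\geq1}\mu_i\log L(i).\]
We take two facts from his computation, which we have not repeated:
\begin{equation}\label{eq:inputs}
e^{\Sigma+\Theta}\leq2.69390,\qquad e^{\Sigma}<1.706.
\end{equation}
The first is his upper bound for $c_d$ \cite[Section 6]{mcnew}. The second is the value $1.70584$ that he obtains from the computed terms alone \cite[Section 7]{mcnew}, rounded up.

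\begin{proof}[Proof of Theorem \ref{thm:cd}]
Applying Theorem \ref{thm:general} to the uncomputed terms gives
\begin{equation}\label{eq:saving}
\log c_d\leq\Sigma+\Theta-\sum_{i\geq3}\mu_i\delta(i).
\end{equation}
We bound the last sum from below in terms of $\Theta$, so that the individual $\mu_i$ are not needed. Let $\eta=0.0766$. We claim that
\[\delta(i)\geq\eta\min\{\log L(i),\log L(14)\}\qquad(i\geq3).\]
For $i\geq6$ this follows from Proposition \ref{prop:compare}, because $L(14)=92$ and $\eta\log92<\log\sqrt2$. For $i=3,4,5$ the right side is less than $0.11$, $0.15$, $0.19$ respectively, and the proposition applies again.

The index $i=1$ contributes nothing to $\Theta$. When $i=2$ the component of $a$ is $\{a,2a\}$, so the uncomputed terms are those with $a=2^k$ and $k\geq15$. Hence $\mu_2\log L(2)=2^{-15}(\log2)/6<10^{-5}$. It follows that
\[\sum_{i\geq3}\mu_i\delta(i)\geq\eta\left(\Theta-10^{-5}-\sum_{i\geq15}\frac{\log(L(i)/L(14))}{i(i+1)}\right).\]
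By partial summation and the inequality $L(j)/L(j-1)<1+2/(j-2)$, the sum on the right equals
\[\sum_{j\geq15}\frac1j\log\frac{L(j)}{L(j-1)}<\sum_{j\geq15}\frac2{j(j-2)}=\frac1{13}+\frac1{14}<0.14836.\]
From \eqref{eq:inputs} we have $\Sigma+\Theta<0.9910$ and $\Sigma<0.5342$. So \eqref{eq:saving} gives
\[\log c_d\leq(1-\eta)(\Sigma+\Theta)+\eta(\Sigma+0.1484)<0.9674<\log2.632.\qedhere\]
\end{proof}

The first fact in \eqref{eq:inputs} already yields an improvement by itself. No term with $i\geq51$ was computed, since the component of $a$ has at least $i$ vertices. These terms have total weight $1/51$, so \eqref{eq:saving} gives $c_d\leq2.69390\cdot2^{-1/102}<2.676$.

\section{Final remarks on Theorem \ref{thm:general}}

One might hope that the bound $1+\lfloor d^2/4\rfloor$ holds for every graph. This would agree with the search reported in \cite[Section 8]{mcnew}, which found $R(G,v)\leq3$ for $d=3$ and $R(G,v)\leq19/4$ for $d=4$ among graphs of order at most $10$. It is nevertheless false.

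\begin{prop}
There is a graph $G$ of order $15$, with a loop at every vertex, and a vertex $v$ of degree $3$ such that $R(G,v)>3$.
\end{prop}

\begin{proof}
Choose $u_1,u_2$ on opposite sides of $K_{6,6}$ and join them by a path $u_1,x,v,y,u_2$ through three new vertices. By \eqref{eq:complete}, the numbers of covers of $K_{6,6}$, $K_{6,5}$ and $K_{5,5}$ are
\[C_0=1181737,\qquad C_1=137431,\qquad C_2=32826.\]
In a cover of $H=G-v$, each of $x$ and $y$ is either fixed or transposed with its other neighbor. So $C(H)=C_0+2C_1+C_2$, and each of $x$ and $y$ is fixed by $C_0+C_1$ covers. The $(x,y)$-covers of $H$ correspond to the covers of $K_{6,6}$ that send $u_1$ to $u_2$, and by symmetry there are $(C_0-C_1)/6=174051$ of these. Now \eqref{eq:expand} gives
\[R(G,v)=3+\frac{2(174051-C_1-C_2)}{C(H)}=3+\frac{7588}{1489425}.\qedhere\]
\end{proof}

This example has no bearing on the leading constant, which is now known to lie between $\frac14$ and $\frac{\sqrt2}4$. The remaining factor $\sqrt2$ comes from the two products in Lemma \ref{lem:switch}. In a bipartite graph only one of them is needed once all other fixed points are specified. In general neither can be dropped: for a triangle with loops the lemma reads $2^2\leq1\cdot3+1\cdot1$.

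\begin{question}
Is $R(G,v)\leq\left(\frac14+o(1)\right)d^2$ as $d\to\infty$, uniformly over all graphs with a loop at every vertex?
\end{question}

\end{document}
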